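\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=3cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\bA{\mathbb{A}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\rH{\mathrm{H}}
\newcommand\map{\mathrm{map}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\ob{\mathrm{ob}}
\newcommand\ab{\mathrm{ab}}
\newcommand\cts{\mathrm{cts}}
\newcommand\inv{\mathrm{inv}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\et{\acute{\mathrm{e}}\mathrm{t}}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
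\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's non-abelian reciprocity laws. Lifts along an abelian extension of simplicial topological groups are the solutions of one linear equation in continuous cochains, so each reciprocity map is the class of an explicit relative cocycle. The same cocycle gives the Brauer--Manin obstruction. We also show that the criterion for Kim's maps to recover the Brauer--Manin locus is off by one step as originally stated, and prove the corrected criterion with a commutator argument.
\end{abstract}

\title{Non-abelian reciprocity laws from a relative cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Kim}, Kim made Artin reciprocity the first of a sequence of constraints on the rational points of a variety $X$, indexed by the lower central series of its geometric fundamental group. He needed a rational basepoint and two cohomological hypotheses. Pridham \cite{Pri} dispensed with these, and allowed other towers of extensions $A_n\to\Pi_n\to\Pi_{n-1}$, coming from relative completions or from the whole \'etale homotopy type.

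The main result of \cite{Pri} is stated as a series of examples in its \S 3.2. To such a tower it attaches spaces
\[
X(\bA)_\infty\to\cdots\to X(\bA)_1\to X(\bA)_0\to X(\bA)
\]
to which the global points lift, and exact sequences
\[
\cdots\to\bH^1_c(G,A_n)\to\pi_0X(\bA)_n\to\pi_0X(\bA)_{n-1}\xrightarrow{\ob_n}\bH^2_c(G,A_n)
\]
involving Galois cohomology with compact supports. These form a non-abelian spectral sequence. For the lower central series of the homotopy type, $\ob_1$ is the Brauer--Manin obstruction. We reprove these statements as Theorem \ref{main} and Proposition \ref{BM}.

The proof in \cite{Pri} applies the codiagonal functor twice to groupoid objects in simplicial groups, producing a classifying map to a twisted double delooping of $A_n$. The resulting fibration sequence is passed through homotopy limits, extended in turn to profinite, unipotent and pro-unipotent groups, and then compared with its ad\'elic counterpart.

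Here we write the obstruction down instead. Choose a continuous section $\sigma$ of $p\colon B\Pi_n\to B\Pi_{n-1}$ in each degree, ignoring the simplicial operators. Up to normalisation, set
\[
c=\sigma\partial-\partial\sigma,\qquad b=\mathrm{id}-\sigma p.
\]
Then $db=p^*c$, and $\ob_n$ is obtained by pulling $c$ back along the global section and $b$ along the ad\'elic point. The one substantial point is that lifts correspond bijectively to solutions of $da=c$, and this takes a one-paragraph induction (Lemma \ref{linear}). No classifying map is constructed. Since the formulae use only continuity, they treat all three kinds of group at once.

It is also asserted in \cite[Proposition 3.26]{Pri} that, for Kim's tower, $X(\bA)_n$ maps to the Brauer--Manin set whenever $\rH^2(\bar X,\Ql/\Zl)$ comes from the class $n$ quotient of $\pi_1^{\et}(\bar X)$ for each $\ell$. This is false as stated (Example \ref{counter}). Under the same hypothesis we prove the conclusion for $X(\bA)_{n+1}$, and we prove it for $X(\bA)_n$ under the extra condition which the original argument requires. Our proof uses neither simplicial resolutions nor Poitou--Tate duality.

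Several ingredients have precedents. For ordinary groups, the two halves of our cocycle underlie Kim's two families of maps, and the split case is made explicit in \cite[\S 3.3.1]{Pri}. Related results for groups are Stix's non-abelian Poitou--Tate sequence \cite[Theorem 168]{Sti2}, the treatment of embedding problems with abelian kernel in \cite{PS}, and the comparison of Kim's locus with nilpotent descent in \cite{Ove}. Lemma \ref{linear} adapts the classical construction of pseudo-cross sections of simplicial bundles \cite{May}. The description of the Brauer--Manin set by \'etale homology is due to Harpaz and Schlank \cite{HS}.

Section \ref{obs} contains the obstruction theory, Section \ref{rec} deduces the reciprocity laws, and Section \ref{brauer} makes the two comparisons with the Brauer--Manin obstruction. Appendix \ref{app} checks that continuous maps give the same mapping spaces as the pro-objects of \cite{Pri}.

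\subsection*{Notation}

Let $F$ be a number field and $\Sigma$ any non-empty set of finite places. Write $\cO=\cO_{F,\Sigma}$, $G=\pi_1^{\et}(\Spec\cO)$ and $\bA=\prod'_{v\in\Sigma}F_v$. The local Galois and inertia groups are $G_v\supset I_v$, and $\bL$ is the set of primes invertible in $\cO$.

Let $X$ be a locally Noetherian Deligne--Mumford stack over $\cO$ whose pullback $\bar X$ to the universal cover of $\Spec\cO$ is connected. We write $[\pi]_1=\pi\supset[\pi]_2\supset\cdots$ for the closed lower central series, $C(-,-)$ for continuous maps, and $C_P(-,-)$ for those which are $P$-equivariant. Ordinary groups are regarded as constant simplicial groups.

\section{Obstruction theory from cochains}\label{obs}

\subsection{Mapping spaces}

For a simplicial group $\Pi$, let $E\Pi$ be the simplicial group with $(E\Pi)_q=\Pi_q^{q+1}$, and let $B\Pi=\Pi\backslash E\Pi$. Thus $B\Pi$ is the diagonal of the nerve, with $(B\Pi)_q\cong\Pi_q^q$, and is naturally equivalent to the model $\bar W\Pi$ used in \cite{Pri}. A surjection $\Pi''\to\Pi'$ induces a Kan fibration $B\Pi''\to B\Pi'$, since $E\Pi''\to E\Pi'\to B\Pi'$ are fibrations \cite[\S\S 17--18]{May} and horns in $B\Pi''$ lift to $E\Pi''$.

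\begin{definition}\label{mapdef}
For a simplicial profinite set $Y$ and a simplicial topological group $\Pi$, set
\[
\map(Y,B\Pi):=\holim_{q\in\Delta}C(Y_q,B\Pi)=\holim_{q\in\Delta}BC(Y_q,\Pi).
\]
When $Y$ and $B\Pi$ lie over $BG$, write $\map_{BG}(Y,B\Pi)$ for the corresponding homotopy fibre of $\map(Y,B\Pi)\to\map(Y,BG)$.
\end{definition}

We compute these homotopy limits by totalising without codegeneracies \cite[Lemma 6.5.3.7]{Lur}. An $n$-simplex is then a family of simplicial maps $\Delta^q\times\Delta^n\to C(Y_q,B\Pi)$ compatible with cofaces, and objectwise fibrations are sent to fibrations. A vertex is a family of continuous maps $Y_q\to(B\Pi)_q$ commuting with faces; we call this a \emph{map} $Y\to B\Pi$.

\subsection{Abelian extensions}

\begin{definition}\label{extdef}
An \emph{abelian extension} is a homomorphism $p\colon\Pi''\to\Pi'$ of simplicial topological groups, with a continuous set-theoretic section in each degree and with abelian kernel $A$. We require conjugation on $A$ to come from a continuous action of a constant topological group $P$, through a continuous surjection $\Pi'\to P$.
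\end{definition}

The sections make $C(Y_q,\Pi'')\to C(Y_q,\Pi')$ surjective, so $\map(Y,B\Pi'')\to\map(Y,B\Pi')$ is a fibration of Kan complexes.

For $Y$ over $BP$, write $\tilde Y=Y\times_{BP}EP$. If $K''$ and $K'$ are the kernels of the maps to $P$, these covers of $B\Pi''$ and $B\Pi'$ are
\[
Z''=K''\backslash E\Pi'',\qquad Z'=K'\backslash E\Pi'.
\]
As $K''$ contains and centralises $A$, multiplication by $EA$ makes $p\colon Z''\to Z'$ a $P$-equivariant principal bundle for the simplicial abelian group $M:=BA$. We write the action additively, so two elements of a fibre have a difference in $M$. In the coordinates $Z''_q=P\times(\Pi''_q)^q$, the action and the difference are continuous, and the given sections yield continuous equivariant sections $\sigma\colon Z'_q\to Z''_q$.

Recall from \cite[\S\S 17, 22]{May} that $M_q=N_q\oplus D_q$, where $N_q=\bigcap_{i>0}\ker\partial_i$ and $D_q$ is spanned by degenerate elements. The projection $\nu\colon M\to N$ is a chain map for $\partial=\sum(-1)^i\partial_i$. Since horns in $M$ have fillers, there is an isomorphism
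\begin{equation}\label{horn}
(\partial_1,\ldots,\partial_q)\colon D_q\xrightarrow{\ \cong\ }\{(e_1,\ldots,e_q)\in M_{q-1}^q:\partial_ie_j=\partial_{j-1}e_i\text{ for }0<i<j\}.
\end{equation}
Both $\nu$ and the inverse of (\ref{horn}) are fixed integer combinations of simplicial operators, so they are continuous and equivariant.

\begin{definition}
For $Y$ over $BP$, set
\[
C^r(Y,A):=\prod_qC_P(\tilde Y_{q+r-1},N_q),\qquad df:=\partial f+(-1)^rf\partial,
\]
where $f\partial=\sum(-1)^if\partial_i$. Given $L\to Y$, set $C^r(Y,L;A):=C^r(Y,A)\oplus C^{r-1}(L,A)$, with $d(f,g)=(df,f|_L-dg)$. Denote the cohomology groups by $\bH^r(Y,A)$ and $\bH^r(Y,L;A)$.
\end{definition}

If $A$ is constant, then $N$ is $A$ placed in degree $1$, and these are the usual continuous cochains with local coefficients. In general, Eilenberg--Zilber gives a natural chain homotopy equivalence between $N$ and the chain complex of $A$ shifted by one, so we obtain continuous hypercohomology.

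Define $c\in C^2(B\Pi',A)$ and $b\in C^1(B\Pi'',A)$ by
\[
c(z):=\nu\sum_i(-1)^i\bigl(\sigma(\partial_iz)-\partial_i\sigma(z)\bigr),\qquad b(z):=\nu\bigl(z-\sigma(pz)\bigr).
\]
In $\partial b-b\partial$ the terms $\partial_iz$ cancel, leaving $db=p^*c$. Since $p^*$ is injective, $dc=0$. Thus $(c,b)$ is a relative $2$-cocycle. Replacing $\sigma$ with $\sigma+h$ changes it by the coboundary $-d(\nu h,0)$.

\begin{lemma}\label{linear}
For any map $s\colon Y\to B\Pi'$, the assignment $t\mapsto t^*b$ is a bijection from the set of lifts $t\colon Y\to B\Pi''$ of $s$ to $\{a\in C^1(Y,A):da=s^*c\}$.
\end{lemma}

\begin{proof}
For any family of continuous equivariant maps $t\colon\tilde Y_q\to Z''_q$ over $s$, put $e_i(y):=\partial_it(y)-t(\partial_iy)\in M_{q-1}$. Lifts are the families for which all $e_i$ vanish. With $a=b\circ t$, the definitions give
\begin{equation}\label{defect}
da-s^*c=\nu\sum_i(-1)^ie_i,
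\end{equation}
so lifts give solutions.

Conversely, take a solution $a$, and suppose that $t$ has been found in degrees below $q$, commuting with faces and satisfying $b\circ t=a$. In degree $q$, the last condition says that $t(y)\in\sigma(sy)+a(y)+D_q$. For any such choice and any $i<j$,
\[
\partial_ie_j(y)=\partial_i\partial_jt(y)-t(\partial_i\partial_jy)=\partial_{j-1}e_i(y).
\]
By (\ref{horn}), exactly one choice has $e_1=\cdots=e_q=0$, and it is continuous and equivariant in $y$. For that choice $\partial_{j-1}e_0=\partial_0e_j=0$ for all $j\ge1$. Hence $e_0=\nu e_0$, which vanishes by (\ref{defect}).
\end{proof}

\subsection{Lifts with a boundary condition}

Take a morphism $L\to Y$ of simplicial profinite sets, and consider
\[
\Phi\colon\map(Y,B\Pi'')\to\map(Y,B\Pi')\times_{\map(L,B\Pi')}\map(L,B\Pi'').
\]
The target is a pullback along a fibration, so is a homotopy fibre product. For a vertex $(s,t)$ of the target, set
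\[
\ob(s,t):=[(s^*c,t^*b)]\in\bH^2(Y,L;A).
\]
This is the pullback of one fixed class along a map of pairs. It is therefore constant along paths, the coefficients being transported along the path.

\begin{proposition}\label{rel}
The homotopy fibre of $\Phi$ over $(s,t)$ is non-empty if and only if $\ob(s,t)=0$. It is then equivalent to a simplicial abelian group with homotopy groups $\pi_i\cong\bH^{1-i}(Y,L;A)$ for $i\ge0$.
\end{proposition}

\begin{proof}
Let $\Lambda(Y)$ be the fibre of $\map(Y,B\Pi'')\to\map(Y,B\Pi')$ over $s$, and define $\Lambda(L)$ likewise. We want the homotopy fibre of $\Lambda(Y)\to\Lambda(L)$ over $t$.

Since $Z''\to Z'$ is principal, $\Lambda(Y)$ is either empty or a torsor for the simplicial abelian group $M(Y):=\holim_qC_P(\tilde Y_q,M)$. Under Dold--Kan, a totalisation corresponds to the connective truncation of the product total complex, which here is $C^\bullet(Y,A)[1]$. In particular $\pi_0M(Y)=\bH^1(Y,A)$, a vertex $m$ having class $[\nu m]$. The same holds for $L$.

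The homotopy fibre is thus non-empty precisely when $s$ has a lift $\tilde s$ for which $\tilde s^*b|_L-t^*b$ is a coboundary. By Lemma \ref{linear}, this means that the equations
\[
da=s^*c,\qquad a|_L-da'=t^*b
\]
have a solution $(a,a')$, that is, $\ob(s,t)=0$. Translation by $\tilde s$ then identifies our space with the homotopy fibre of $M(Y)\to M(L)$ over $0$. This corresponds to the connective truncation of $C^\bullet(Y,L;A)[1]$.
\end{proof}

\section{Non-abelian reciprocity laws}\label{rec}

\subsection{Ad\'elic points and compact supports}

\begin{definition}
Let $BG_{\bA}$ be the simplicial profinite set for which a continuous map from $(BG_{\bA})_q$ to a finite set $S$ is a family of continuous maps $(G_v^q\to S)_{v\in\Sigma}$, almost all factoring through $(G_v/I_v)^q$. It maps to $BG$, and we set
\[
\bH^*_c(G,A):=\bH^*(BG,BG_{\bA};A).
\]
\end{definition}

Fix a surjection $\Gamma\to G$ of simplicial profinite groups, with $\Gamma$ an extension of a constant group by a simplicial pro-$\bL$ group, and a morphism $X_{\et}\to B\Gamma$ over $BG$ from the \'etale homotopy type \cite{Fri}. The main examples are $\pi_1^{\et}(X)$ and the group $\Gamma_X$ obtained from the Kan loop group of $X_{\et}$ by levelwise pro-$\bL$ completion relative to $G$. Both need only a geometric basepoint.

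\begin{lemma}\label{eval}
There is a natural homotopy commutative square
\[
\begin{CD}
X(\cO)@>>>\map_{BG}(BG,B\Gamma)\\
@VVV@VVV\\
X(\bA)@>>>\map_{BG}(BG_{\bA},B\Gamma).
\end{CD}
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ is the limit of its levelwise finite quotients with finitely many non-zero homotopy groups: take the images of $\Gamma_q\to\prod_{[k]\to[q]}\Gamma_k/U$, for $U$ open and normal in $\Gamma_k$. Let $Z$ be the classifying space of such a quotient. A point of $X(R)$ gives a point of $Z(R):=\map((\Spec R)_{\et},Z)$. By Lemma \ref{limits}, it suffices to map $Z(\cO)$ to $\map(BG,Z)$ and $Z(\bA)$ to $\map(BG_{\bA},Z)$, compatibly and naturally in $Z$.

The morphism $(\Spec\cO)_{\et}\to BG$ is an isomorphism on $\pi_1$ and on cohomology with coefficients in finite $\bL$-primary modules \cite[II.2.9]{Mil}. The higher homotopy groups of $Z$ are such modules, so $\map(BG,Z)\simeq Z(\cO)$.

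Next, $\bA$ is the filtered colimit of the rings $\bA_T=\prod_{v\in T}F_v\times\prod_{v\in\Sigma-T}\cO_v$, for $T\subset\Sigma$ finite. Finite covers and \'etale cohomology commute with such colimits \cite[VII.5]{SGA}, so $Z(\bA)\simeq\varinjlim_TZ(\bA_T)$. Projection to the factors maps this to
\[
\varinjlim_T\Bigl(\prod_{v\in T}\map(BG_v,Z)\times\prod_{v\in\Sigma-T}\map(B(G_v/I_v),Z)\Bigr)\simeq\map(BG_{\bA},Z).
\]
The composite from $\map(BG,Z)$ is restriction, because $\cO\to\bA$ is the colimit of the maps $\cO_{F,T}\to\bA_T$.
\end{proof}

\subsection{The reciprocity tower}

\begin{definition}
A \emph{tower under $\Gamma$} is a factorisation
\[
\Gamma\to\cdots\to\Pi_2\to\Pi_1\to\Pi_0\to G
\]
in which $\Pi_n\to\Pi_{n-1}$ is an abelian extension, with kernel $A_n$, for each $n\ge1$. Following \cite{Pri}, set
\[
X(\bA)_n:=X(\bA)\times^h_{\map_{BG}(BG_{\bA},B\Pi_n)}\map_{BG}(BG,B\Pi_n),\qquad X(\bA)_\infty:=\holim_nX(\bA)_n.
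\]
\end{definition}

A point of $X(\bA)_{n-1}$ gives a map $BG\to B\Pi_{n-1}\to BP$, that is, a continuous homomorphism $G\to P$. We use it to let $G$ act on $A_n$.

\begin{theorem}\label{main}
For any tower under $\Gamma$, the map $X(\cO)\to X(\bA)$ lifts canonically to $X(\bA)_\infty$. Each point $\xi$ of $X(\bA)_{n-1}$ has a canonical class
\[
\ob_n(\xi)\in\bH^2_c(G,A_n),
\]
which vanishes if and only if $[\xi]$ lifts to $\pi_0X(\bA)_n$. In that case, the homotopy fibre of $X(\bA)_n\to X(\bA)_{n-1}$ over $\xi$ is equivalent to a simplicial abelian group with $\pi_i\cong\bH^{1-i}_c(G,A_n)$.

Consequently there is a non-abelian spectral sequence
\[
E_1^{s,t}=\begin{cases}\bH_c^{1+s-t}(G,A_s)&s\ge1\\ \pi_tX(\bA)_0&s=0\end{cases}\quad\implies\quad\pi_{t-s}X(\bA)_\infty,
\]
defined for $t\ge\max(s-1,0)$.
\end{theorem}

As in \cite[\S 2.2]{Pri}, this means the spectral sequence of the tower \cite[IX.4]{BK}, extended by the obstruction terms $E_1^{s,s-1}$.

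\begin{proof}
The lift comes from Lemma \ref{eval} and the maps $\Gamma\to\Pi_n$. A point $\xi$ consists of an ad\'elic point, which gives $t\colon BG_{\bA}\to B\Pi_n$, a section $s\colon BG\to B\Pi_{n-1}$, and a path between their images in $\map_{BG}(BG_{\bA},B\Pi_{n-1})$. So $X(\bA)_{n-1}$ maps to the target of $\Phi$, formed for $BG_{\bA}\to BG$ and $\Pi_n\to\Pi_{n-1}$. By transitivity of homotopy fibre products, $X(\bA)_n\to X(\bA)_{n-1}$ is the homotopy pullback of $\Phi$ along this map. Now apply Proposition \ref{rel}. The long exact sequences of homotopy groups, each prolonged by $\ob_n$, form the required exact couple.
\end{proof}

\begin{example}[Nilpotent completion]\label{kim}
Let $\pi=\pi_1^{\et}(\bar X)$ and $\Pi_n=\pi_1^{\et}(X)/[\pi]_{n+1}$, with $P=G$. Surjections of profinite groups have continuous sections \cite[I.1.2]{Ser}, so the theorem applies with $A_n=[\pi]_n/[\pi]_{n+1}$, giving \cite[Example 3.16]{Pri}.

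To compute $\ob_n$, lift $s\colon G\to\Pi_{n-1}$ to a continuous function $\tilde s\colon G\to\Pi_n$. Use the given path to conjugate the local homomorphisms $t_v\colon G_v\to\Pi_n$ so that they lift $s$. Our cocycle becomes
\[
c(g,h)=\tilde s(g)\tilde s(h)\tilde s(gh)^{-1},\qquad b_v(g)=t_v(g)\tilde s(g)^{-1}.
\]
The class of $c$ obstructs lifting $s$ to a homomorphism. When it vanishes we may take $c=0$, and $\ob_n$ is then the boundary of the class $(b_v)_v\in\bH^1(BG_{\bA},A_n)$. These are the two steps of Kim's construction \cite[\S 2]{Kim}.
\end{example}

\begin{examples}[Other towers]
For the remaining towers we need only check Definition \ref{extdef}.
\begin{enumerate}
\item Let $P$ be any constant quotient of $\Gamma$ over $G$, with kernel $K$, and set $\Pi_n=\Gamma/[K]_{n+1}$. For $\Gamma=\Gamma_X$ these are the higher Brauer--Manin and \'etale Brauer--Manin towers of \cite[Examples 3.24 and 3.27]{Pri}.

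\item For unipotent and relative Malcev completions of $\pi$ over $\Ql$, divide by the lower central series of the pro-unipotent radical and take $P=\Pi_0$. Each step is obtained from a torsor for a product of copies of $\mathbb{G}_a$ over an affine scheme. Such a torsor is trivial, which supplies the continuous sections. This gives \cite[Examples 3.18 and 3.19]{Pri}, including the reciprocity laws for $\cM_{1,1}$ and their variants for other levels.

\item The previous argument applies levelwise to Malcev homotopy types. The tower of \cite[Example 3.21]{Pri} is specified only up to homotopy. The theorem applies to any model in which the graded pieces are complexes of representations of a constant group, as the Galois hypercohomology written there presupposes.
\end{enumerate}
\end{examples}

\section{Brauer--Manin obstructions}\label{brauer}

Now let $X$ be of finite type. Fix $\ell\in\bL$, and write $\mu=\mu_{\ell^\infty}$ and $A^D=\Hom_{\cts}(A,\mu)$. The $\ell$-primary Brauer--Manin pairing is
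\[
\langle x,\alpha\rangle:=\sum_{v\in\Sigma}\inv_v\,\alpha(x_v),\qquad x\in X(\bA),\quad\alpha\in\rH^2(X,\mu).
\]
We take $\ell$ odd if $F$ has a real place. This is forced by the omission of real places from $\bA$: the finite invariants of the constant class $(-1,-1)$ over $\Q$ do not sum to zero.

We use the following facts from class field theory (\cite[I.4.10]{Mil}, \cite[\S 5.4]{Nek}). First, $\rH^3(G,\mu)=0$. Second, the sum of invariants vanishes on $\rH^2(G,\mu)$ and identifies $\rH^3_c(G,\mu)$ with $\Ql/\Zl$. Third, cup product gives the Poitou--Tate isomorphism
\[
\bH^r_c(G,A)\cong\Hom(\bH^{3-r}(G,A^D),\Ql/\Zl)
\]
for finite $\ell$-primary modules $A$. By d\'evissage and passage to limits, it also holds for simplicial pro-$\ell$ modules.

\subsection{\'Etale homotopy types}

Let $K=\ker(\Gamma_X\to G)$ and $\Pi_n=\Gamma_X/[K]_{n+1}$, so $X(\bA)_0=X(\bA)$ and $A_1=K^{\ab}$. Kan loop groups are levelwise free. Cohomological dimension at most $1$ passes to their profinite completions, then to closed subgroups, and then to maximal pro-$\bL$ quotients, the last step preserving $\rH^1(-,\mu)$. Hence $\mathrm{cd}_\ell K_q\le1$ for all $q$, and $\rH^*(B\Gamma_X,\mu)=\rH^*(X,\mu)$.

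\begin{proposition}\label{BM}
The $\ell$-primary factor of $\bH^2_c(G,K^{\ab})$ is dual to $\rH^2(X,\mu)/\rH^2(G,\mu)$, and the component of $\ob_1(x)$ in this factor is $\langle x,-\rangle$, up to a universal sign. Thus this component vanishes exactly on the $\ell$-primary Brauer--Manin set.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{obs} with $P=G$ and $A=K^{\ab}$, choosing sections which preserve $1$. Let $Y=B\Gamma_X$, and let $u=(c,b|_Y)\in C^2(BG,Y;A)$. An ad\'elic point gives a map $x\colon BG_{\bA}\to Y$ over $BG$, and $\ob_1(x)=[x^*u]$.

Let $R^r=C((EG)_r,\mu)\oplus C(\tilde Y_{r-1},\mu)$ be the relative cochain complex of the covers. Its terms are coinduced $G$-modules, so $\bH^*(G,R)=\rH^*(BG,Y;\mu)$. With the usual signs, $\phi\mapsto\phi\circ u$ is an equivariant chain map
\[
N^D[-1]\to R,
\]
which induces cup product with $u$ on hypercohomology.

We claim that this map is a quasi-isomorphism. The inclusion $BK\subset\tilde Y=K\backslash E\Gamma_X$ is an isomorphism on cohomology and $EG$ is acyclic, so $R[1]$ computes the reduced cohomology of $BK$. On $BK$, the cochain $b$ is the canonical map $BK\to BK^{\ab}\to N$. We must therefore compare $\Hom_{\cts}(BK^{\ab},\mu)$ with the reduced cochains on $BK$. By Eilenberg--Zilber we may do this for each constant group $K_q$ separately. Since $\mathrm{cd}_\ell K_q\le1$, both sides then have cohomology $\Hom_{\cts}(K_q,\mu)$ in degree $1$ only, and the map on it is the identity.

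As $N^D[-1]\simeq A^D[-2]$ and $\rH^3(G,\mu)=0$, we obtain isomorphisms
\[
\bH^1(G,A^D)\xrightarrow{\ \cup u\ }\rH^3(BG,Y;\mu)\xleftarrow{\ \delta\ }\rH^2(X,\mu)/\rH^2(G,\mu).
\]
If $\phi\cup u=\delta\alpha$, then $\phi\cup\ob_1(x)=\delta(x^*\alpha)$, and this element of $\rH^3_c(G,\mu)$ is $\langle x,\alpha\rangle$. Poitou--Tate duality completes the proof.
\end{proof}

\subsection{Fundamental groups}

We return to the tower $\Pi_n=\pi_1^{\et}(X)/[\pi]_{n+1}$ of Example \ref{kim}. The first paragraph of the next proof is the usual reciprocity argument for sections, as in \cite{Sti1}.

\begin{proposition}\label{descend}
Suppose that the restriction of $\alpha\in\rH^2(X,\mu)$ to $\bar X$ is inflated from a class $\beta\in\rH^2(\pi/[\pi]_{n+1},\mu)$. Then $\langle-,\alpha\rangle$ vanishes on the image of $X(\bA)_{n+1}$. If $n\ge1$ and $\beta$ is $G$-invariant, it vanishes on the image of $X(\bA)_n$.
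\end{proposition}

\begin{proof}
A point of $X(\bA)_m$ over $x$ gives a section $s\colon G\to\Pi_m$ whose restriction to each $G_v$ is conjugate to the homomorphism defined by $x_v$. If $\alpha$ is inflated from $\alpha'\in\rH^2(\Pi_m,\mu)$, the classes $\alpha(x_v)$ are therefore the localisations of $s^*\alpha'\in\rH^2(G,\mu)$, and their invariants sum to zero. It remains to find $\alpha'$, for $m=n+1$ and $m=n$ respectively.

For any connected stack, Hochschild--Serre identifies $\rH^2$ of the fundamental group with the classes which vanish on the universal cover. So $\alpha$ is the class of an extension $E$ of $\pi_1^{\et}(X)$ by $\mu$. The preimage $\bar E$ of $\pi$ is the central extension pulled back from $\beta$. It thus has a compact normal subgroup $W$ mapping isomorphically to $[\pi]_{n+1}$, with $\bar E/W$ representing $\beta$.

Since $[\bar E]_{n+1}\subset\mu W$ and $\mu$ is central, $[\bar E]_{n+2}\subset W$. Hence $[\bar E]_{n+2}$, which is normal in $E$, maps isomorphically to $[\pi]_{n+2}$. The extension $E/[\bar E]_{n+2}$ of $\Pi_{n+1}$ gives $\alpha'$.

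Now let $\beta$ be invariant and $n\ge1$. For $e\in E$, the extensions $\bar E/W$ and $\bar E/eWe^{-1}$ are isomorphic. Pulling back to $\pi$ gives an automorphism of $\bar E$ which is trivial on $\mu$ and on $\pi$, and which carries $W$ to $eWe^{-1}$. Such an automorphism is multiplication by a character $\pi\to\mu$, and characters vanish on $[\pi]_{n+1}$. So $W$ is normal in $E$, and the extension $E/W$ of $\Pi_n$ gives $\alpha'$.
\end{proof}

\begin{corollary}\label{criterion}
If $\rH^2(\pi/[\pi]_{n+1},\Ql/\Zl)\to\rH^2(\bar X,\Ql/\Zl)$ is surjective, then $X(\bA)_{n+1}$ maps to the $\ell$-primary Brauer--Manin set. If $n\ge1$ and $\rH^2(\pi/[\pi]_{n+1},\mu)^G\to\rH^2(\bar X,\mu)^G$ is surjective, then so does $X(\bA)_n$. \qed
\end{corollary}

The proof of \cite[Proposition 3.26]{Pri} derives the second conclusion from the first hypothesis by a Leray spectral sequence, a step which needs surjectivity on invariants. The following example shows that the index $n+1$ cannot be lowered in general. It belongs to the family of homogeneous spaces used for transcendental obstructions in \cite{DLN,Dem}.

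\begin{example}\label{counter}
Let $F=\Q(\mu_3)$, with $\Sigma$ the set of all finite places. Set
\[
\tilde H=\langle g,h\mid g^{81}=h^9=1,\ hgh^{-1}=g^{10}\rangle\cong\Z/81\rtimes\Z/9,\qquad H=\tilde H/\langle g^{27}\rangle,
\]
so $\tilde H$ is a central extension of $H$ by $\Z/3\cong\mu_3$. Embed $H$ in some $\SL_r(F)$, and let $X=\SL_r/H$, a smooth affine variety. Since $\SL_r(\mathbb{C})$ is $2$-connected, $\pi_1^{\et}(X)=H\times G$ and $\rH^2(\bar X,\Q/\Z)=\rH^2(H,\Q/\Z)$.

The commutator subgroup $\langle g^9\rangle$ of $H$ is central of order $3$, and $H^{\ab}=(\Z/9)^2$. By the five-term sequence, the image of $\rH^2(H^{\ab},\Q/\Z)\cong\Z/9$ in $\rH^2(H,\Q/\Z)$ has order $3$. On the other hand, cyclic groups have $\rH^2(-,\Q/\Z)=0$, so Hochschild--Serre embeds $\rH^2(H,\Q/\Z)$ in $\rH^1(\langle h\rangle,\Hom(\langle g\rangle,\Q/\Z))$. Here $h$ acts on $\Z/27$ by $19$, with norm $9$, so this group is $3\Z/9\Z$. The first hypothesis of Corollary \ref{criterion} therefore holds for $n=1$ and every $\ell$.

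Let $w$ be the place above $2$, whose residue field is $\mathbb{F}_4$. Let $\chi\colon G_w\to\langle g^9\rangle\subset H$ cut out the ramified cubic extension $F_w(\sqrt[3]{2})$. As $\rH^1(F_w,\SL_r)=1$, some $x_w\in X(F_w)$ has $H$-torsor $\chi$. At all other places, let $x_v$ be the identity coset. Every local $H^{\ab}$-torsor is trivial, so $x$ lifts to $X(\bA)_1$.

Let $\alpha\in\rH^2(X,\mu_3)$ be the class of $\tilde H$; it vanishes at $x_v$ for $v\ne w$. A lift of $\chi$ to $\tilde H$ would take values in $\langle g^9\rangle\cong\Z/9$ and be surjective on inertia. By local class field theory this is impossible, since $\cO_w^\times$ is the product of $\mathbb{F}_4^\times$ and a pro-$2$ group. Thus $\alpha(x_w)\ne0$ in $\rH^2(G_w,\mu_3)\subset\mathrm{Br}(F_w)$, and $\langle x,\alpha\rangle\ne0$.
\end{example}

\appendix

\section{Continuous maps and pro-objects}\label{app}

\begin{lemma}\label{limits}
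Let $\Pi=\varprojlim_{j\in J}\Pi(j)$ be a limit of simplicial topological groups over a directed set. Assume that for all directed subsets $J''\subset J'$ of $J$, the map $\varprojlim_{J'}\Pi(j)\to\varprojlim_{J''}\Pi(j)$ has a continuous section in each degree. Then $\map(Y,B\Pi)\simeq\holim_j\map(Y,B\Pi(j))$.
\end{lemma}

\begin{proof}
We use induction on the cardinality of $J$. If $J$ is finite, it has a greatest element. Otherwise it is the union of a continuous well-ordered chain of directed subsets $J_\lambda$ of smaller cardinality \cite[Lemma 1.6]{AR}. By induction, the right-hand side is $\holim_\lambda\map(Y,B\varprojlim_{J_\lambda}\Pi(j))$. This is a tower of fibrations, continuous at limit ordinals, so its homotopy limit is its limit $\map(Y,B\Pi)$.
\end{proof}

The hypothesis holds for surjective systems of profinite groups, and of unipotent extensions over $\Ql$ of a fixed profinite group. This accounts for the homotopy limits in the definitions of \cite[\S 2]{Pri}.

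Those definitions also treat a bounded unipotent extension as a directed union of levelwise open profinite subgroups. A continuous map from the compact set $Y_q$ lands in one of these, and filtered colimits commute with totalisations of uniformly truncated spaces. So Definition \ref{mapdef} agrees with \cite{Pri} in each case. Applying the same comparison to the iterated classifying spaces of $A$ shows that the groups $\bH^*_c(G,A)$ agree too.

\begin{thebibliography}{DLN}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[DLN]{DLN} C. Demarche, G. Lucchini Arteche and D. Neftin, \emph{The Grunwald problem and approximation properties for homogeneous spaces}, arXiv:1512.06308.

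\bibitem[Dem]{Dem} J. L. Demeio, \emph{Ramified descent and transcendental Brauer--Manin obstruction}, Algebra Number Theory 20 (2026), no. 3.

\bibitem[Fri]{Fri} E. M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, Princeton, 1982.

\bibitem[HS]{HS} Y. Harpaz and T. M. Schlank, \emph{Homotopy obstructions to rational points}, arXiv:1110.0164.

\bibitem[Kim]{Kim} M. Kim, \emph{Diophantine geometry and non-abelian reciprocity laws I}, arXiv:1312.7019.

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton, 2009.

\bibitem[May]{May} J. P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Nek]{Nek} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[Ove]{Ove} O. Overkamp, \emph{Finite descent obstruction and non-abelian reciprocity}, arXiv:1611.05341.

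\bibitem[PS]{PS} A. P\'al and T. M. Schlank, \emph{The Brauer--Manin obstruction to the local-global principle for the embedding problem}, arXiv:1602.04998.

\bibitem[Pri]{Pri} J. P. Pridham, \emph{Non-abelian reciprocity laws and higher Brauer--Manin obstructions}, arXiv:1704.03021.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 2, Lecture Notes in Math. 270, Springer, 1972.

\bibitem[Sti1]{Sti1} J. Stix, \emph{The Brauer--Manin obstruction for sections of the fundamental group}, arXiv:0910.5009.

\bibitem[Sti2]{Sti2} J. Stix, \emph{Rational points and arithmetic of fundamental groups}, Lecture Notes in Math. 2054, Springer, 2013.

\end{thebibliography}

\end{document}
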